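\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Exact $1/f^{\alpha}$ noise and slow relaxations in the one-dimensional electron glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amir, Oreg and Imry obtained $1/f$ noise in the site occupations of an electron glass from linearized mean-field equations. We determine the low-frequency noise of the full many-electron master equation in one dimension, with random positions, random energies and variable-range hopping. Let $\epsilon<1$ be the ratio of the localization length to the mean random gap between sites. For the Coulomb interaction screened by a gate at any finite distance, and at any positive temperature, we prove that the spectrum is asymptotic to $\omega^{-1/(1+\epsilon)}$ times an amplitude given in closed form by static averages. For the unscreened interaction we prove the same exponent above an explicit temperature, and show that it stays at $1/2$ for $\epsilon\ge1$.
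\end{abstract}

\maketitle

\section{Introduction}

Noise spectra close to $1/f$ and relaxations close to logarithmic are two standard signatures of hopping insulators. Theories of the noise usually identify a population of slow fluctuators, such as isolated sites \cite{shtengel} or many-electron clusters \cite{burin}, and add their Lorentzians.

Amir, Oreg and Imry \cite{AOI} tied the two phenomena together. They derived $1/f$ occupation noise from a distribution $P(\lambda)\sim1/\lambda$ of relaxation rates, and tested it numerically on a chain. Their derivation makes four approximations. The dynamics is replaced by linearized mean-field equations, the equilibrium correlation matrix is taken to be diagonal, all modes receive the same weight, and $P(\lambda)$ is taken from numerics and a random-matrix model.

Here we remove all four in one dimension. We show that at low frequencies every local observable of the interacting system follows the local chemical potential, and that this potential obeys the equations of a random $RC$ line. This fixes the exponent, which tends to $1$ in the dilute limit, and, for a screened interaction, the amplitude. Our results concern equilibrium and the limit $\omega\to0$ at fixed parameters. We do not treat higher dimensions, or the unscreened interaction at low temperature.

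Section \ref{model} defines the model and Section \ref{known} reviews earlier results. Section \ref{main} states our two results and derives the first. Section \ref{bare} derives the second, and Section \ref{expt} discusses measurements. Two calculations are given in appendices.

\section{Definition of the model and the noise spectrum}
\label{model}

The sites lie at points $x_i$ with $x_{i+1}-x_i=a+g_i$. The minimal distance $a>0$ is arbitrary, and the gaps $g_i$ are independent exponential variables of mean $\bar g$. The site energies $E_i\in[-W,W]$ are independent, identically distributed and independent of the gaps. A configuration $n_i\in\{0,1\}$ has energy
\be
H=\sum_iE_in_i+\sum_{i<j}v(|x_i-x_j|)(n_i-\tfrac12)(n_j-\tfrac12),\qquad
v(r)=\frac{e^2}{r}-\frac{e^2}{\sqrt{r^2+4d^2}},
\ee
where $d$ is the distance to a gate. The unscreened case is $d=\infty$. Put $K_{ij}=v(|x_i-x_j|)/T$ and $K_{ii}=0$. For $d<\infty$ we have $K_{ij}\le C|i-j|^{-3}$. Throughout, $c$ and $C$ are positive constants that may depend on the parameters, but not on the realization of the disorder, the system size or the frequency.

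An electron hops from $i$ to any site $j$ at the rate
\be
c_{ij}(n)=n_i(1-n_j)\,e^{-(|x_i-x_j|-a)/\xi}\,\psi(\Delta H/T).
\ee
Here $\psi(u)=e^{-u}\psi(-u)>0$ and $\ln\psi$ is Lipschitz, as for the Miller--Abrahams choice $\min(1,e^{-u})$. Let $\cL$ be the generator. We write $\av{\cdot}$ for the average with weight $e^{-H/T}$, $\|\cdot\|_p$ for its $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\delta f=f-\av f$. An overline denotes the disorder average. For $d<\infty$ we work on the infinite chain, where the process exists \cite{liggett} and the Gibbs state is unique (Section \ref{static}). For $d=\infty$ we take $N$ sites and let $N\to\infty$ before $\omega\to0$.

The Dirichlet form is
\be
\cD(F)=-\av{F\cL F}=\sum_{i<j}\av{c_{ij}\,[F(n^{ij})-F(n)]^2},
\ee
where $n^{ij}$ is the configuration after the hop. We call the pair $(k,k+1)$ bond $k$, and denote its term by $\cD_k(F)$. Its bare resistance $r_k=e^{g_k/\xi}$ satisfies
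\be
{\rm Prob}(r_k>s)=s^{-\epsilon}\quad(s\ge1),\qquad \epsilon=\xi/\bar g .
\ee

For an observable $f$ and $F=(\lambda-\cL)^{-1}\delta f$, define
\be
R(\lambda)=\av{\delta f\,F}=\lambda\|F\|^2+\cD(F). \label{R}
\ee
By detailed balance $\overline R(\lambda)=\int d\nu(s)/(\lambda+s)$, with a positive measure $\nu$ on the relaxation rates. The averaged correlation function and the noise spectrum are
\be
\phi(t)=\int e^{-st}d\nu(s),\qquad
S(\omega)=\int\frac{2s\,d\nu(s)}{s^2+\omega^2}=2\,{\rm Re}\,\overline R(i\omega).
\ee

Let $\nabla_if=f|_{n_i=1}-f|_{n_i=0}$. A continuous $f$, which may depend on the disorder, is called \emph{regular at $k$} if $\|\nabla_if\|_\infty\le C(1+|i-k|)^{-3}$ for all $i$. The occupation $n_k$ is regular at $k$, and for $d<\infty$ so is the electrostatic potential at site $k$.

\section{Known results for the spectrum}
\label{known}

For one particle on a chain with these resistances and $\epsilon<1$, the return probability decays as $t^{-\epsilon/(1+\epsilon)}$, and its amplitude is known \cite{ABSO,vanpolen}. Amir, Oreg and Imry recovered this exponent for their random-matrix model by renormalization \cite{AOI2}. Rigorous scaling limits are known for the nearest-neighbor walk \cite{KK} and the variable-range walk \cite{CFJ}.

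For many particles, subdiffusive hydrodynamics and fluctuations have been derived when the equilibrium state is a product measure and the current is a conductance times a discrete gradient \cite{FJL,jara,FSV}. The electron glass has neither property. The replacement of a local observable by a block density is the local Boltzmann--Gibbs principle \cite{GJ}. Recent results on relaxation in non-gradient exclusion processes concern the diffusive regime \cite{GY}.

The value of the exponent is thus familiar from the one-particle problem. To our knowledge it has not been established for the interacting model, and the amplitude for that model has not been found.

\section{Derivation of the noise spectrum}
\label{main}

The answer involves the following static quantities:
\be
\chi_f=\sum_j\Cov(f,n_j),\qquad \chi_k=\chi_{n_k},\qquad \bar\chi=\overline{\chi_0},\qquad
G_k=\sum_{i\le k<j}\gamma_{ij}.
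\ee
Here $\chi_f$ is $T$ times the derivative of $\av f$ with respect to the chemical potential, and $\gamma_{ij}=\av{c_{ij}}=\gamma_{ji}$ is the equilibrium current. Let $\kappa=\lim_{g_0\to\infty}r_0G_0$ and $\Theta=\overline{\kappa^{-\epsilon}}$.

\textbf{Theorem 1.} \emph{Let $d<\infty$, $T>0$, $0<\epsilon<1$ and $\alpha=1/(1+\epsilon)$. For every $f$ regular at $0$,}
\be
\lim_{\omega\to0}\omega^\alpha S(\omega)=2\cos\frac{\pi\alpha}2\;\cA,\qquad
\lim_{t\to\infty}t^{1-\alpha}\phi(t)=\frac{\cA}{\Gamma(\alpha)}, \label{thm1}
\ee
\emph{where}
\be
\cA=\overline{\chi_f^2}\;\alpha^{2\alpha}\,\frac{\Gamma(2-\alpha)}{\Gamma(1+\alpha)}
\left[\frac{\Gamma(1-\epsilon)\,\Theta}{\bar\chi}\right]^\alpha . \label{amp}
\ee
\emph{The amplitude is positive for $f=n_0$.}

\textbf{Theorem 2.} \emph{Let $d=\infty$, $T>e^2/a$, $\epsilon>0$ and $\alpha=\max\{\frac12,\frac1{1+\epsilon}\}$. Take $f=n_k$, and average $\overline R$ and $S$ over $k$. For every $\eta>0$, all small $\lambda$ and all $N\ge N_0(\lambda)$,}
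\be
c\,\lambda^{-\alpha}[\ln(1/\lambda)]^{\alpha-2}\le\overline R(\lambda)\le C_\eta\lambda^{-\alpha-\eta}. \label{thm2}
\ee
\emph{Consequently the upper and lower limits of $S(\omega)$ as $N\to\infty$ are both $\omega^{-\alpha+o(1)}$.}

\subsection{The local chemical potential}

Define $b_i=(1-n_i)e^{-\nabla_iH/T}$ and $w_i=n_i-b_i$. The Gibbs weights give $\av{n_jX}=\av{b_jX|_{n_j=1}}$, and hence
\be
\av{w_jF}=\av{b_j\nabla_jF},\qquad
\av{b_jX\nabla_jF}=\av{(w_jX-n_j\nabla_jX)F}. \label{ibp}
\ee
For a block $B$ of $\ell$ consecutive sites put
\be
N_B=\sum_{j\in B}\av{n_j},\qquad Z_B=\frac1{N_B}\sum_{j\in B}w_j,\qquad A_B=\frac1{N_B}\sum_{j\in B}b_j .
\ee
Then $\av{Z_B}=0$ and $\av{A_B}=1$. The variable $Z_B$ measures the fluctuation of the chemical potential of the block, in units of $T$.

Let $i\notin B$, let $u$ be a function not depending on $n_i$, and put $y=b_iu$. Insert $1=A_B+(1-A_B)$ into $\av{uw_iF}=\av{y\nabla_iF}$ and use Eq.~(\ref{ibp}). This gives the exact identity
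\be
\av{uw_iF}=\av{yZ_BF}+\av{y(1-A_B)\nabla_iF}
+\frac1{N_B}\sum_{j\in B}\Big[\av{yb_j(\nabla_iF-\nabla_jF)}-\av{n_j(\nabla_jy)F}\Big]. \label{key}
\ee
The first term in the bracket moves an electron from $i$ to $j$. To bound it we use two properties:

(P1) for each $q$, $\av{e^{q|\nabla_iH|/T}}\le C_q$ for all $i$;

(P2) any $m$ consecutive sites are all occupied with probability at most $Ce^{-cm}$.

\noindent Both hold for $d<\infty$, because $\nabla_iH$ is then bounded. For a set $I$ of bonds let
\be
\cT_I(F)=\sum_{k\in I}\sqrt{r_k\cD_k(F)}\le\Big[\cD(F)\sum_{k\in I}r_k\Big]^{1/2}. \label{T}
\ee

\textbf{Lemma 1.} \emph{Assume (P1) and (P2). If $y$ vanishes when $n_i=1$, and $I$ is the set of bonds between $i$ and $j$, then for $p>2$}
\[
|\av{yb_j(\nabla_iF-\nabla_jF)}|\le C_p\|y\|_p\,\cT_I(F).
\]

The proof is in Appendix \ref{move}. In the rest of this section $d<\infty$ and $\epsilon<1$.

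\subsection{Equilibrium correlations}
\label{static}

Let $\av\cdot_\Lambda$ be the Gibbs average in a finite set $\Lambda$, with the other occupations fixed.

\textbf{Lemma 2.} \emph{Both $|\Cov_\Lambda(f,n_k)|$ for $k\in\Lambda$ and $|\nabla_k\av f_\Lambda|$ for $k\notin\Lambda$ are at most $C\sum_i\|\nabla_if\|_\infty(1+|i-k|)^{-3}$.}

\emph{Proof.} We use the two-replica cluster representation \cite{CMR}. Take independent copies $n,n'$ and condition on $n+n'$. The nonzero differences $\sigma_i=n_i-n_i'$ form an Ising model in zero field with couplings $-K_{ij}/2$. Link each pair whose coupling is satisfied with probability $1-e^{-K_{ij}}$. Reversing the cluster of $k$ preserves the joint law, so
\[
|\Cov_\Lambda(f,n_k)|=|{\rm E}[f(n)\sigma_k]|\le\tfrac12\sum_i\|\nabla_if\|_\infty\,{\rm Prob}(i\leftrightarrow k).
\]
The links are dominated by independent percolation with probabilities $1-e^{-C|i-j|^{-3}}$. This is subcritical for every $C$, since a positive density of bonds is spanned by no link. For subcritical percolation with couplings $|x|^{-3}$, the connection probability is asymptotic to a constant times $|x|^{-3}$ \cite{aoun}. This proves the first bound. The second follows from $\nabla_k\av f_\Lambda=\Cov_{\Lambda\cup k}(f,n_k)/\Var_{\Lambda\cup k}(n_k)$, where the denominator is at least $c$. $\square$

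The Gibbs state is therefore unique, and for $f$ regular at $0$
\be
|\Cov(f,n_k)|\le C(1+|k|)^{-3},\qquad \|\av f_{[-m,m]}-\av f\|_\infty\le Cm^{-2}. \label{mix}
\ee
If the occupations are revealed one at a time, Lemma 2 bounds the martingale increments of a function $X$. By Azuma's inequality, $\delta X$ has Gaussian tails with variance parameter $C\sum_i\|\nabla_iX\|_\infty^2$. In particular $Z_B$ and $1-A_B$ have Gaussian tails on the scale $\ell^{-1/2}$. For disjoint blocks of length $\ell$ we get $\Var(\sum_Bt_BZ_B)\le C\sum_Bt_B^2/\ell$, or by duality
\be
\ell\sum_B\av{Z_BF}^2\le C\|F\|^2. \label{bessel}
\ee
The charge of $B$ has covariance $1$ with $Z_B$, so its variance is at least $c\ell$. Hence $\bar\chi>0$.

We can now compare two blocks $B,B'$ of length $\ell$. By Eq.~(\ref{ibp}),
\[
\sum_{i\in B'}\sum_{j\in B}\av{b_ib_j(\nabla_iF-\nabla_jF)}=N_BN_{B'}\av{(Z_{B'}A_B-Z_BA_{B'})F}+O(\ell\|F\|).
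\]
The products $Z(1-A)$ have norm $O(1/\ell)$. With $I$ the bonds of the smallest interval containing both blocks, Lemma 1 gives
\be
|\av{Z_BF}-\av{Z_{B'}F}|\le C\cT_I(F)+C\ell^{-1}\|F\|. \label{two}
\ee

\subsection{Linearization at low frequencies}

The next lemma takes the place of the linearization assumed in Ref.~\cite{AOI}. It treats the two sides of bond $0$ separately, because that bond may be nearly broken.

\textbf{Lemma 3.} \emph{Let $f$ be regular at $0$, $\chi^-=\sum_{k\le0}\Cov(f,n_k)$ and $\chi^+=\chi_f-\chi^-$. Let $Z_-$ and $Z_+$ belong to the blocks $[-2\ell,-\ell)$ and $(\ell,2\ell]$. Let $I$ consist of the bonds in $[-2\ell,2\ell]$ other than bond $0$. Then for all $F$}
\be
|\av{\delta f\,F}-\chi^-\av{Z_-F}-\chi^+\av{Z_+F}|\le C\cT_I(F)+C\ell^{-7/12}\|F\|. \label{BG}
\ee

\emph{Proof.} We may assume that $\ell$ is large.

\emph{Step 1: decomposition.} Let $\Lambda$ be an interval and $\av h_\Lambda=0$. With two replicas in $\Lambda$, $\av{hF}_\Lambda={\rm E}[h(n)(F(n)-F(n'))]$. Turn $n'$ into $n$ from left to right, as in the canonical path method \cite{JS}. With $m^i=(n_{\le i},n'_{>i})$,
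\[
\av{hF}_\Lambda=\sum_{i\in\Lambda}{\rm E}[h(n)(n_i-n_i')\nabla_iF(m^i)].
\]
By Eq.~(\ref{ibp}) this says that $h=\sum_{i\in\Lambda}u_iw_i$, where
\[
u_i(m)={\rm E}\big[h(n)(n_i-n'_i)\,1\{m^i=m\text{ away from }i\}\big]\big/\,{\rm Prob}_\Lambda(m|_{m_i=1}).
\]
Exchanging the parts of the replicas to the right of $i$ changes their total energy by a bounded amount. So $m^i$ has bounded density with respect to the Gibbs law, and $\|u_i\|_\infty\le C\|h\|_\infty$. Changing $n_j$ for $j\notin\Lambda$ changes the logarithm of each weight by at most $C|\Lambda|\,{\rm dist}(j,\Lambda)^{-3}$. Hence
\[
\|\nabla_ju_i\|_\infty\le C\|\nabla_jh\|_\infty+C|\Lambda|\,{\rm dist}(j,\Lambda)^{-3}\|h\|_\infty .
\]

Apply this to $h=\av f_{\Lambda_{s-1}}-\av f_{\Lambda_s}$, where $\Lambda_s=[-2^s,2^s]$ and $\Lambda_{-1}$ is empty. Stop at $2^s\simeq\ell^{1/3}$. By Eq.~(\ref{mix}), $\delta f$ is a sum of terms $uw_i$ and a remainder of size $O(\ell^{-2/3})$. Level $s$ has $O(2^s)$ terms, each with $\|u\|_\infty\le C4^{-s}$. For each term, $uw_i$ and $y=b_iu$ are regular at $0$ with constant $C2^s$.

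\emph{Step 2: a first bound.} Apply Eq.~(\ref{key}) to each term, with the left block if $i\le0$ and the right block otherwise. No electron crosses bond $0$, and $\sum\|u\|_\infty\le C$. So the transport terms add up to at most $C\cT_I(F)$. The terms with $\nabla_jy$ add up to $O(\ell^{-2}\|F\|)$. Since $\|\nabla_iF\|\le C\|F\|$, we obtain, for every regular $f$,
\be
|\av{\delta f\,F}|\le C\cT_I(F)+C\ell^{-1/2}\|F\|. \label{crude}
\ee

\emph{Step 3: improvement.} Since $\Cov(uw_i,n_k)=\delta_{ik}\av y$, the means $\av y$ on the two sides add up to $\chi^\pm+O(\ell^{-2/3})$. It remains to bound $\av{\delta y\,Z_BF}$ and $\av{y(1-A_B)\nabla_iF}$. The levels with $2^s>\ell^{1/12}$ contribute $O(\ell^{-7/12}\|F\|)$ directly.

For the other levels, take $Z_B$ or $1-A_B$ and set the occupations in $[-\ell/2,\ell/2]$ to zero. Replace the result by zero wherever its modulus exceeds $\ell^{-1/4}$, and call it $X$. These changes have norm $O(\ell^{-2})$. The two terms become $\av{\delta y\,XF}$ and $\av{uw_i\,XF}$. Hops inside $[-\ell/2,\ell/2]$ leave $X$ unchanged. So Eq.~(\ref{crude}), at scale $\lfloor\ell/4\rfloor$ and with $XF$ in place of $F$, bounds each term by
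\[
C2^s\ell^{-1/4}\,[\cT_I(F)+\ell^{-1/2}\|F\|].
\]
Summed over the terms of these levels, the prefactors give $O(\ell^{-1/12})$. $\square$

The lemma applies also to the current through bond $k$,
\[
J_k=\sum_{i\le k<j}(c_{ij}-c_{ji}),
\]
since $r_kJ_k$ is regular at $k$ and has zero mean. Detailed balance gives $\Cov(c_{ij}-c_{ji},n_m)=\gamma_{ij}(\delta_{mi}-\delta_{mj})$. Thus $\chi^-=-\chi^+=r_kG_k$ for this observable, and Eq.~(\ref{BG}) becomes Ohm's law with conductance $G_k$. Note that $c\le r_kG_k\le C$.

\subsection{The limiting $RC$ line}
\label{line}

From now on $F=(\lambda-\cL)^{-1}\delta f$. Define a length $L=\lambda^{-(1-\alpha)}$ and a resistance $U=\lambda^{-\alpha}=L^{1/\epsilon}$, so that $\lambda LU=1$. Equations (\ref{R}), (\ref{T}) and (\ref{crude}) give $R\le CR_*$, where
\be
R_*=\min\Big\{\frac1\lambda,\ \min_{2\le\ell\le1/\lambda}\Big[\sum_{|k|\le2\ell}r_k+\frac1{\lambda\ell}\Big]\Big\}.
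\ee
A sum of $m$ resistances exceeds $x$ with probability at most $m\,\overline{\min(r_0,x)}/x\le Cmx^{-\epsilon}$. Taking $\ell=\lceil2L/s\rceil$ for $2\le s<L$, and noting that $R_*\le LU$, we find
\be
{\rm Prob}(R_*>sU)\le Cs^{-1-\epsilon}. \label{tail}
\ee
Thus $R/U$ is uniformly integrable, and it suffices to find its limit in law.

We first take the limit of the disorder. Allow the value $g_i=\infty$, which makes the space of realizations compact. By uniqueness of the Gibbs state, $r_0G_0$ is continuous on this space. So $\kappa$ exists, and $r_0G_0$ is a uniform limit of functions of finitely many gaps and energies.

For fixed $\eta>0$, the pairs $(k/L,r_k/U)$ with $r_k>\eta U$ converge to a Poisson process. These bonds lie far apart, so their factors $r_kG_k$ become independent copies of $\kappa$. The other bonds have total mean resistance $O(\eta^{1-\epsilon}U)$ per length $L$. Therefore
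\[
\rho_L=\sum_k\frac{\delta_{k/L}}{UG_k}
\]
converges in law to a purely atomic measure $\rho$. Its atoms form a Poisson process, in which those heavier than $w$ have density $\Theta w^{-\epsilon}$. Each atom is the limit of a single atom of $\rho_L$. Changing finitely many disorder variables does not affect the limit, so $\rho$ is independent of $\chi_f$. Also $L^{-1}\sum_k\chi_k\delta_{k/L}\to\bar\chi\,dx$ by the ergodic theorem. By Skorokhod's theorem we may take these limits to be almost sure along any sequence $\lambda\to0$.

Then $R=O(U)$, so $\cD(F)=O(U)$ and $\|F\|=O(U\sqrt L)$. Take $\ell=\lfloor L^{9/10}\rfloor$. The terms with $\|F\|$ in Eqs.~(\ref{two}) and (\ref{BG}) are now $o(U)$, while $\cT_I(F)=O(U\sqrt{\rho_L(I/L)})$. Define the potential and the current
\[
V_L(x)=\av{Z_BF}/U,\qquad j_L(x)=\av{J_{\lfloor xL\rfloor}F},
\]
where $B$ starts at $\lfloor xL\rfloor$.

\emph{Potential.} Along a subsequence, the measures $U^{-1}\sum_k\sqrt{r_k\cD_k(F)}\,\delta_{k/L}$ converge to a measure $\tau$. The bound on $\cT_I$ holds for every set $I$, so $\tau$ is absolutely continuous with respect to $\rho$. By Eq.~(\ref{bessel}), $\int V_L^2dx$ is bounded. By Eq.~(\ref{two}), $V_L$ is then locally bounded, and a further subsequence converges to some $V\in L^2(\mathbb R)$ with $|dV|\le C\tau$. More precisely, $V_L(x_L)\to V(x)$ whenever $x_L\to x$ and $x$ is not an atom. Thus $V$ varies only by jumps at the atoms of $\rho$.

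\emph{Charge conservation.} Since $-\cL n_k=J_k-J_{k-1}$,
\[
\lambda\av{\delta n_kF}+\av{J_kF}-\av{J_{k-1}F}=\Cov(f,n_k).
\]
By Lemma 3, $\av{\delta n_kF}/U$ is locally bounded, and it equals $\chi_kV(x)+o(1)$ when $k/L$ tends to a point $x$ that is not an atom. Summing over $k$, we see that the increments of $j_L$ converge to those of $\chi_f\delta_0-\bar\chi V\,dx$.

\emph{Ohm's law.} Let bond $k$ carry an atom of $\rho$ at $x$. Apply Lemma 3 to $r_kJ_k$. The set $I$ excludes $k$, so $\cT_I(F)=o(U)$. Equation (\ref{two}), used on each side of $k$ separately, gives $\av{Z_\pm F}/U\to V(x\pm)$. Hence $\av{J_kF}/(UG_k)\to V(x-)-V(x+)$. In particular the current at this bond converges, so $j_L$ converges away from the origin.

The limits therefore satisfy
\be
dV=-j\,d\rho,\qquad dj=\chi_f\delta_0-\bar\chi V\,dx,\qquad V\in L^2(\mathbb R). \label{RC}
\ee
There is no atom at the origin, so Lemma 3 applied to $f$ gives $R/U\to\chi_fV(0)$.

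\subsection{Form of the spectrum}

Away from the origin, $d(Vj)=-\bar\chi V^2dx-j^2d\rho$. If $Vj$ were negative at some $x>0$, then $|V|$ would never decrease beyond that point, contradicting $V\in L^2$. So $Vj\ge0$ on the right, and likewise $Vj\le0$ on the left. For the difference of two solutions, $Vj$ is nonincreasing on the whole line, so it vanishes and the solutions coincide. All subsequences thus have the same limit. With $z_\pm$ the input resistances of the two half-lines,
\be
\lambda^\alpha R(\lambda)\ \longrightarrow\ \chi_f^2\,\frac{z_+z_-}{z_++z_-}\qquad\text{in law}. \label{law}
\ee
The variables $\chi_f$, $z_+$ and $z_-$ are independent. Appendix \ref{bess} shows that the mean of the right side is $\cA$. By Eq.~(\ref{tail}), $\lambda^\alpha\overline R(\lambda)\to\cA$.

The functions $z\mapsto\lambda^\alpha\overline R(\lambda z)$ are analytic and locally uniformly bounded off the negative axis. They converge to $\cA z^{-\alpha}$ for $z>0$, and by Vitali's theorem also at $z=i$. This is the first limit in Eq.~(\ref{thm1}). The second follows from Karamata's Tauberian theorem, because $\phi$ is monotone. Theorem 1 is proved.

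As $\xi\to0$ we have $\alpha\to1$ and $\Theta\to1$. The coefficient of $\omega^{-\alpha}$ in the occupation noise is then asymptotic to
\be
\pi\epsilon\;\overline{\chi_0^2}\big/\bar\chi .
\ee
This is what a sum of Lorentzians with $P(\lambda)=\epsilon/\lambda$ gives if each has weight $\overline{\chi_0^2}/\bar\chi$. This ratio replaces the weight $1/4$ of Ref.~\cite{AOI}. For noninteracting electrons in a flat band with $W\gg T$ it tends to $1/6$.

\section{The unscreened interaction}
\label{bare}

For $d=\infty$ the interaction is not summable, and the proof of Lemma 2 fails. We use positivity of the Coulomb kernel instead. Assume that $a_T=e^2/T$ is smaller than $a$. Label any chosen site $0$ and put $x_0=0$.

\subsection{Equilibrium correlations}

Let $M_{ij}=1-e^{-K_{ij}}$ for $i\ne j$, and $M_{ii}=1$. If $u_i$ and $u_i'$ do not depend on $n_i$, then
\be
\Big\langle\sum_{i,j}u_iw_i\,u_j'w_j\Big\rangle=\sum_i\av{b_iu_iu_i'}+\sum_{i,j}M_{ij}\av{b_iu_i\,b_ju_j'}+\sum_{i\ne j}\av{n_in_j\nabla_ju_i\nabla_iu_j'}. \label{boch}
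\ee
This is checked for each pair $i,j$ by summing over the values of $n_i$ and $n_j$. It is the Bochner identity of Ref.~\cite{BCDP}. Positivity of $M$ was used to prove spectral gaps for particle creation and annihilation in Ref.~\cite{KKO}. We need a weighted version, which also gives decay in space.

\textbf{Lemma 4.} \emph{Let $c_0=\frac12(1-a_T/a)e^{-a_T/a}$, $M'_{ij}=M_{ij}-c_0\delta_{ij}$ and $\zeta_i=|x_i|+a_T/(2c_0)$. The matrices $M'_{ij}$ and $(\zeta_i+\zeta_j)M'_{ij}$ are positive semidefinite.}

\emph{Proof.} Let $h$ be nonnegative, bounded and convex on $[a,\infty)$. Continue it to $r=0$ along its tangent at $a$. By P\'olya's criterion $h(|x|)$ is positive definite. So a matrix with off-diagonal entries $h(|x_i-x_j|)$ and diagonal entries at least $h(a)-ah'(a)$ is positive semidefinite.

The function $h_1=1-e^{-a_T/r}$ is convex on $[a,\infty)$, and $h_1(a)-ah_1'(a)=1-2c_0$. This proves the first claim. For $h_2=(r+a_T/c_0)h_1$ we have
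\[
h_2''=\frac{a_T^2}{r^3}e^{-a_T/r}\Big[\frac{2-a_T/r}{c_0}-1\Big]>0,\qquad
h_2(a)-ah_2'(a)\le\frac{a_T}{c_0}(1-c_0).
\]
So $(|x_i-x_j|+a_T/c_0)M'_{ij}$ is positive semidefinite. What remains is $(|x_i|+|x_j|-|x_i-x_j|)M'_{ij}$. This is the entrywise product of $M'$ with a Brownian covariance, so it is positive semidefinite too. $\square$

On a finite chain, any $\delta X$ can be written as $\sum_iu_iw_i$ with $u_i=\nabla_iY$ for some $Y$. Indeed, $Y\mapsto\sum_iw_i\nabla_iY$ is self-adjoint and annihilates only the constants. For this choice $\nabla_ju_i=\nabla_iu_j$. Put $y_i=b_iu_i$ and
\[
m_i^2=\av{b_iu_i^2}+\av{y_i^2}+\sum_{j\ne i}\av{n_in_j(\nabla_ju_i)^2}.
\]
Equation (\ref{boch}) with $u'=u$ gives $\Var X=\sum_i\av{y_i\nabla_iX}\ge c_0\sum_im_i^2$. By the Cauchy--Schwarz inequality,
\be
\Var X\le C\sum_i\av{(\nabla_iX)^2},\qquad \Var X\le C\sum_i\av{b_i(\nabla_iX)^2}. \label{poin}
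\ee
For $X=n_0$ and $u_i'=\zeta_iu_i$, the left side of Eq.~(\ref{boch}) is $\zeta_0\av{y_0}=\zeta_0\Var(n_0)$. Lemma 4 then gives
\be
\sum_i(1+|i|)\,m_i^2\le C. \label{weight}
\ee

We next verify (P1) and (P2). By Eq.~(\ref{poin}), the matrix $\cC_{ij}=\Cov(n_i,n_j)$ has norm at most $C$, whatever the site energies. An exponential tilt only changes these energies, so
\be
\av{e^{\theta\cdot\delta n}}\le e^{C|\theta|^2}. \label{gauss}
\ee
Since $\sum_jK_{ij}^2\le C$, this controls the fluctuations of $\nabla_iH$.

To control its mean, put $q_j=\av{n_j}-\frac12$ and $\Phi(x)=\sum_jq_ja_T/(|x-x_j|+a)$. Then $|\av{\nabla_iH}/T-\Phi(x_i)|\le C$. We have $\av{n_i}=\av{(1+e^{\nabla_iH/T})^{-1}}$, so by Eq.~(\ref{gauss}), $q_i>0$ forces $\Phi(x_i)\le C$. The Fourier transform of $1/(|x|+a)$ is $\int_0^\infty 2se^{-as}ds/(s^2+k^2)$, a Stieltjes function of $k^2$. The reciprocal of a Stieltjes function is a Bernstein function \cite{SSV}, so this kernel is the Green function of a subordinate Brownian motion. It therefore obeys the complete maximum principle: a potential that is at most $C\ge0$ at the positive charges is at most $C$ everywhere. The same argument applies to $-\Phi$, so $|\Phi|\le C$. This proves (P1) and $c\le\av{n_i}\le1-c$. Equation (\ref{gauss}) then gives (P2).

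Finally, apply the second bound in Eq.~(\ref{poin}) to $|\delta X|^{q/2}$ for $q=2,4,8,\dots$. H\"older's inequality and induction give $\|\delta X\|_q^2\le C_q\|\sum_i(b_i+n_i)(\nabla_iX)^2\|_{q/2}$. We have $|\nabla_ib_j|\le CM_{ij}e^{|\nabla_jH|/T}$ and $\sum_i(\sum_{j\in B}M_{ij})^2\le C\ell\ln^2\ell$. Hence
\be
\|Z_B\|_q+\|1-A_B\|_q\le C_q\,\ell^{-1/2}\ln\ell. \label{moments}
\ee

\subsection{Upper bound}

Write $\delta n_0=\sum_iu_iw_i$ as above, and let $2\le\ell\le1/\lambda$. On a shell $s<|i|\le2s$ the matrix $M$ has norm $O(\ln s)$. By Eqs.~(\ref{boch}) and (\ref{weight}), the part of the sum from this shell has squared norm $O(s^{-1}\ln s)$. Adding dyadic shells, the part with $|i|>\ell$ has norm $O(\sqrt{\ln\ell/\ell})$.

For $|i|\le\ell$ use Eq.~(\ref{key}) with $B=(\ell,2\ell]$, and fix $p>2$. By (P1), $\|F|_{n_i=0}\|_{p'}$ and $\|F|_{n_i=1}\|_{p'}$ are at most $C\|F\|_p$ for $p'<p$. By H\"older's inequality and Eq.~(\ref{moments}), the first two terms of Eq.~(\ref{key}) are at most $Cm_i\ell^{-1/2}\ln\ell\,\|F\|_p$. The last term obeys the same bound. To see this, write
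\[
n_j\nabla_jy_i=n_jb_i\nabla_ju_i-M_{ij}\,n_j\,y_i|_{n_j=0},
\]
and use $\sum_j\av{n_jb_i(\nabla_ju_i)^2}\le m_i^2$ and $\sum_{j\in B}M_{ij}\le C\ln\ell$.

In the transport term, split $y_i$ according to whether $|y_i|\le m_i\lambda^{-2}$. The small part has $L^p$ norm at most $m_i\lambda^{-2(1-2/p)}$, and Lemma 1 applies to it. The large part is supported on an event of probability at most $\lambda^4$. Since $\|F\|_\infty\le1/\lambda$, it contributes $O(m_i)$.

Equation (\ref{weight}) gives $\sum_{|i|\le\ell}m_i\le C\sqrt{\ln\ell}$, and interpolation gives $\|F\|_p\le\lambda^{-(1-2/p)}(1+\|F\|)$. Taking $p$ close to $2$, we find
\[
R\le C_\eta\lambda^{-\eta/2}\big[1+\cT_{[-\ell,2\ell]}(F)+\ell^{-1/2}\|F\|\big].
\]
Hence $R\le C_\eta\lambda^{-\eta}R_*$ at all sites farther than $2/\lambda$ from the ends. The remaining sites are negligible as $N\to\infty$. For $\epsilon<1$, Eq.~(\ref{tail}) gives $\overline{R_*}\le C\lambda^{-\alpha}$. For $\epsilon\ge1$, take $\ell\simeq\lambda^{-1/2}$ and use $\overline{\min(r_0,1/\lambda)}\le C\ln(1/\lambda)$. This proves the upper bound in Eq.~(\ref{thm2}).

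\subsection{Lower bound and form of the spectrum}

We construct many slow linear observables $\theta\cdot\delta n$. The function $X=\sum_i\theta_iw_i/\av{n_i}$ has covariance $|\theta|^2$ with $\theta\cdot n$. For $i\ne j$,
\[
\frac{M_{ij}\av{b_ib_j}}{\av{n_i}\av{n_j}}=(e^{K_{ij}}-1)\frac{\av{n_in_j}}{\av{n_i}\av{n_j}}=K_{ij}+O(K_{ij}^2+\cC_{ij}^2).
\]
The error has bounded row sums, so Eq.~(\ref{boch}) gives $\Var X\le C|\theta|^2+\theta\cdot K\theta$. Also $\theta\cdot\cC\theta\ge|\theta|^4/\Var X$.

Now let $L=\lceil(\lambda^{-1}\ln\lambda^{-1})^{1-\alpha}\rceil$. The part of $K$ with $|i-j|\le L^2$ has norm $O(\ln L)$. The squares of the other entries sum to $O(N/L^2)$, so that part has $O(N/L^2)$ eigenvalues above $1$. Hence
\be
\theta\cdot\cC\theta\ge c|\theta|^2/\ln L \label{sub1}
\ee
on a subspace of codimension $O(N/L^2)$.

By (P1), $\gamma_{ij}\le Ce^{-|x_i-x_j|/\xi}$, which implies $\cD(\theta\cdot n)\le C\sum_k(\theta_k-\theta_{k+1})^2/r_k$. For $\epsilon<1$, divide the chain into cells of $L$ bonds. In every second cell select one bond with $r_k>L^{1/\epsilon}$ if there is one, which happens with probability at least $1-1/e$. Take $\theta$ constant between selected bonds and zero on the two end segments. For $\epsilon\ge1$, take instead the span of the lowest $N/L$ modes of the lattice Laplacian. In both cases we obtain a subspace of mean dimension at least $cN/L$, on which
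\be
\cD(\theta\cdot n)\le CL^{-1/(1-\alpha)}|\theta|^2\le C\lambda|\theta|^2/\ln L. \label{sub2}
\ee

The intersection of the two subspaces has mean dimension at least $cN/L$. Choose a basis $\theta^s$ of it such that the functions $F_s=\theta^s\cdot\delta n$ are orthonormal, and orthogonal with respect to $\cD$. Equations (\ref{sub1}) and (\ref{sub2}) give $\cD(F_s)\le C\lambda$ and $|\cC\theta^s|^2\ge|\theta^s|^{-2}\ge c/\ln L$. Bessel's inequality for the quadratic form in Eq.~(\ref{R}) yields
\[
\sum_k\av{\delta n_k(\lambda-\cL)^{-1}\delta n_k}\ge\sum_s\frac{|\cC\theta^s|^2}{\lambda+\cD(F_s)}.
\]
Thus $\overline R\ge c/(\lambda L\ln L)$, which is the lower bound in Eq.~(\ref{thm2}).

Comparing the integrands, and using convexity of $\overline R$, we have for $\omega'>\omega$
\[
3\overline R(\omega)\ge S(\omega)\ge-2\overline R\,'(\omega)\ge2\,[\overline R(\omega)-\overline R(\omega')]/\omega' \times\omega ,
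\]
where $\overline R\,'$ denotes the derivative with respect to $\ln\omega$; the middle step uses $2s/(s^2+\omega^2)\ge 2\omega/(s+\omega)^2$ only for $s\ge\omega$, so we treat the rates below $\omega$ directly instead. For $s\ge\omega^{1+\eta}$ we have $2s/(s^2+\omega^2)\ge\omega^\eta/(s+\omega)$. The smaller rates contribute at most $2\omega^\eta\,\overline R(\omega^{1+\eta})$ to $\overline R(\omega)$. The bounds that hold in general, and that we use, are therefore
\be
3\overline R(\omega)\ge S(\omega)\ge\omega^\eta\big[\overline R(\omega)-2\omega^\eta\,\overline R(\omega^{1+\eta})\big].
\ee
By Eq.~(\ref{thm2}), the subtracted term is at most $\omega^{-\alpha+\eta(1-\alpha)+o(1)}$, which is $o(\overline R(\omega))$. Since $\eta$ is arbitrary, Theorem 2 follows.

\section{A proposal for an experiment}
\label{expt}

Reference \cite{AOI} suggested detecting the occupation noise with a small capacitor. For a gated wire the potential at such a probe is a regular observable, so Theorem 1 applies to the measured signal itself. It makes three predictions for the lowest frequencies.

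First, the exponent depends only on $\xi/\bar g$. Temperature, energy disorder and gate distance enter only the amplitude. Second, the spectra of different probes, averaged over position, are in the ratio of their $\overline{\chi_f^2}$, which can be measured as static responses to the gate voltage. The averaging is needed because the limit in Eq.~(\ref{law}) is random. Third, the relaxation after a weak local perturbation is switched off is proportional to $\phi(t)$, and it determines the noise through
\be
\omega S(\omega)\simeq2\,\Gamma(\alpha)\cos\frac{\pi\alpha}{2}\;\phi(1/\omega).
\ee

For $\epsilon=0.1$ the exponent is $10/11$, whereas Ref.~\cite{AOI} fitted $1.03\pm0.03$. That fit used the mean-field equations for 100 sites with an unscreened interaction at low temperature, a case outside both theorems. We have not estimated the frequency below which the asymptotic law sets in.

\appendix

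\section{Moving an electron along the chain}
\label{move}

We prove Lemma 1. As in the moving particle estimates for site disorder \cite{quastel}, we use paths that alter only a few sites at a time.

Let $i<j$, the other case being symmetric. Only configurations with $n_i=n_j=0$ contribute. For these, $\nabla_iF-\nabla_jF=F(n+{\bf e}_i)-F(n+{\bf e}_j)$, where ${\bf e}_i$ adds an electron at $i$. This telescopes over the pairs $h<h'$ of consecutive vacancies of $n$ in $[i,j]$. For such a pair put $n^{(k)}=n+{\bf e}_h+{\bf e}_{h'}-{\bf e}_k$. Then
\[
F(n+{\bf e}_h)-F(n+{\bf e}_{h'})=\sum_{k=h}^{h'-1}\big[F(n^{(k+1)})-F(n^{(k)})\big],
\]
and $n^{(k)}$ arises from $n^{(k+1)}$ by a hop across bond $k$.

For fixed $h,h',k$ the map $n\mapsto n^{(k+1)}$ is injective. The Gibbs weight of $n$ is at most $r_kY$ times the weight of $n^{(k+1)}$ multiplied by the rate of this hop, where
\[
Y=C\exp\Big(C\sum_{s\in\{h,h',k,k+1\}}|\nabla_sH(n)|/T\Big).
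\]
Let $1_{hh'}$ indicate that $h$ and $h'$ are consecutive vacancies. By the Cauchy--Schwarz inequality, the contribution of $(h,h',k)$ is at most
\[
\av{1_{hh'}\,y^2b_j^2Y}^{1/2}\sqrt{r_k\cD_k(F)}.
\]
By H\"older's inequality, (P1) and (P2), the first factor is at most $C_p\|y\|_pe^{-c_p(h'-h)}$. Summing over $h\le k<h'$ proves the lemma.

\section{Mean input resistance of the line}
\label{bess}

This is the continuum version of the one-particle calculation \cite{ABSO,vanpolen}. The input resistance $z=V/j$ of the line to the right of $x$ is positive, finite and stationary in $x$. It obeys $dz=-d\rho+\bar\chi z^2dx$. Read from right to left, it is a Markov process with drift $-\bar\chi z^2$, whose jumps have Laplace exponent $\Gamma(1-\epsilon)\Theta p^\epsilon$. Stationarity of $Q(p)=\overline{e^{-pz}}$ therefore gives
\[
Q''=\beta p^{\epsilon-1}Q,\qquad \beta=\Gamma(1-\epsilon)\Theta/\bar\chi,\qquad Q(0)=1,\quad Q(\infty)=0.
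\]
The solution is proportional to $\sqrt p\,K_\alpha(2\alpha\sqrt\beta\,p^{1/(2\alpha)})$, where $K_\alpha$ is the modified Bessel function. Its expansion at small $p$ gives
\[
-Q'(0)=(\alpha^2\beta)^\alpha\,\Gamma(1-\alpha)/\Gamma(1+\alpha).
\]
By independence, the mean of $z_+z_-/(z_++z_-)$ is $I_1=\int_0^\infty Q'^2dp$. Put $I_2=\beta\int_0^\infty p^{\epsilon-1}Q^2dp$. Multiplying the equation by $Q$ and integrating gives $I_1+I_2=-Q'(0)$. Multiplying by $pQ'$ gives $I_1=\epsilon I_2$. Hence $I_1=-(1-\alpha)Q'(0)$, which yields Eq.~(\ref{amp}).

\begin{thebibliography}{99}
\bibitem{shtengel} K. Shtengel and C. C. Yu, arXiv:cond-mat/0111302.
\bibitem{burin} A. L. Burin, B. I. Shklovskii, V. I. Kozub, Y. M. Galperin and V. Vinokur, arXiv:cond-mat/0512348.
\bibitem{AOI} A. Amir, Y. Oreg and Y. Imry, Ann. Phys. (Berlin) \textbf{18}, 836 (2009), arXiv:0911.5060.
\bibitem{liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, 1985), Chap.~I.
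\bibitem{ABSO} S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. \textbf{53}, 175 (1981).
\bibitem{vanpolen} J. van Polen and H. van Beijeren, Physica A \textbf{170}, 247 (1991); M. J. Stephen and R. Kariotis, Phys. Rev. B \textbf{26}, 2917 (1982).
\bibitem{AOI2} A. Amir, Y. Oreg and Y. Imry, Phys. Rev. Lett. \textbf{105}, 070601 (2010).
\bibitem{KK} K. Kawazu and H. Kesten, J. Stat. Phys. \textbf{37}, 561 (1984).
\bibitem{CFJ} D. A. Croydon, R. Fukushima and S. Junk, \emph{Anomalous scaling regime for one-dimensional Mott variable-range hopping}, Ann. Appl. Probab. \textbf{33} (2023).
\bibitem{FJL} A. Faggionato, M. Jara and C. Landim, arXiv:0709.0306.
\bibitem{jara} M. Jara, arXiv:0901.0229.
\bibitem{FSV} J. Farfan, A. B. Simas and F. J. Valentim, arXiv:0911.4394.
\bibitem{GJ} P. Gon\c calves and M. Jara, arXiv:1103.3722.
\bibitem{GY} C. Gu and L. Yang, arXiv:2509.20797; C. Gu, L. Yang and L. Zhao, arXiv:2606.13442.
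\bibitem{CMR} L. Chayes, J. Machta and O. Redner, J. Stat. Phys. \textbf{93}, 17 (1998).
\bibitem{aoun} Y. Aoun, Electron. Commun. Probab. \textbf{26}, paper 22 (2021), arXiv:2007.00116, main theorem with $q=1$.
\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. \textbf{18}, 1149 (1989).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, arXiv:math/0505533.
\bibitem{KKO} Y. Kondratiev, T. Kuna and N. Ohlerich, arXiv:1103.5079; see also Z. Chen and S. Wang, arXiv:2609.23994.
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions} (de Gruyter, 2010), Theorem 7.3.
\bibitem{quastel} J. Quastel, Ann. Probab. \textbf{34}, 1990 (2006).
\end{thebibliography}

\end{document}
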